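\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{observation}[equation]{Observation}
\newtheorem{hypothesis}[equation]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\VP}{\mathsf{VP}}
\newcommand{\VNP}{\mathsf{VNP}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\size}{\operatorname{size}}
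\newcommand{\out}{\mathrm{out}}

\title{If equations for slice rank are hard, then so are equations for $\VP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a nonzero polynomial that vanishes on the coefficient vectors of all
$n$-variate degree-$d$ polynomials with circuits of size $(nd)^{c}$, for a large
enough constant $c$. We show that an affine substitution turns $P$ into a nonzero
polynomial that vanishes on all tensors of order \emph{three} whose slice rank is
deficient by a fixed constant factor. This reduction is unconditional. It holds over
every infinite field and for all $n$ and $d$, and it places no restriction on the
degree or the constants of $P$.

Consequently, if these tensors have no equations of subexponential size, then $\VP$
has no efficient equations, and every equation for circuits of size $s\ge (nd)^{O(1)}$
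has size $2^{s^{\Omega(1)}}$. Kumar, Ramya, Saptharishi and Tengse ruled out efficient
equations for $\VNP$, assuming that the permanent is exponentially hard, and asked for
a barrier for $\VP$. We obtain one from a hypothesis about trilinear forms. We do not
derive that hypothesis from the hardness of the permanent.
\end{abstract}

\section{Introduction}

The natural proofs barrier of Razborov and Rudich~\cite{RR97} rests on a reduction.
A natural proof against small Boolean circuits would break every sufficiently
secure pseudorandom generator, because the construction of Goldreich, Goldwasser and
Micali~\cite{GGM86} turns a generator of modest stretch into exponentially long
pseudorandom truth tables with small circuits.

In algebraic complexity, the role of a natural proof is played by an efficient
\emph{equation}. An equation for a set of polynomials is a nonzero polynomial $P$ that
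vanishes on all of their coefficient vectors. For $n$-variate polynomials of degree at
most $d$ it has $N=\binom{n+d}{n}$ variables, and it is efficient if its size and degree
are $N^{O(1)}$. The central question of this framework~\cite{AD08,FSV18,GKSS17} is whether
$\VP$ has efficient equations.

The Boolean reduction does not transfer. An arithmetized pseudorandom function is
controlled only on the Boolean cube, while an equation sees the entire polynomial. The
multilinear extension of the function is in $\VNP$, but has no evident small circuit.
What is needed is a way of passing from hardness for some small, concrete object to
hardness for the exponentially long coefficient vectors of small circuits. This paper
gives such a reduction, and the small object is a trilinear form.

\subsection{What is known about equations for \texorpdfstring{$\VP$ and $\VNP$}{VP and VNP}}

Forbes, Shpilka and Volk~\cite{FSV18} and Grochow, Kumar, Saks and Saraf~\cite{GKSS17}
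showed that the absence of efficient equations is equivalent to the existence of
\emph{succinct} hitting sets, and~\cite{FSV18} constructed these against several
restricted kinds of equations. Chatterjee, Kumar, Ramya, Saptharishi and
Tengse~\cite{CKRST20} showed that efficient equations do exist for the polynomials in
$\VP$, or in $\VNP$, that have small integer coefficients. Without that restriction the
situation for $\VNP$ is different.

\begin{theorem}[\cite{KRST20}]\label{thm:krst}
Suppose that the $m\times m$ permanent requires circuits of size $2^{m^\epsilon}$. Then,
for $n=m^{\epsilon/4}$ and $d\le n$, every equation of degree $N^{O(1)}$ for the
$n$-variate degree-$d$ polynomials in $\VNP_\C$ has size $N^{\omega(1)}$.
\end{theorem}

The proof writes the outputs of the Kabanets--Impagliazzo generator~\cite{KI04} as the
coefficients of one exponential sum, and this step is not available in $\VP$. An analogue
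for $\VP$ is the first open problem in~\cite{KRST20}. It is the case that matters for lower
bounds, since a natural proof of a circuit lower bound is an equation for small circuits.

\subsection{Our results}

A \emph{format} is a triple $(A,B,C)$ of powers of two whose \emph{slack}
\[
  \min\{AB/C,\; BC/A,\; CA/B\}
\]
is at least $64$. For instance, the slack of $(B,B,B)$ is $B$. Let $\cZ(A,B,C)$ be the set
of trilinear forms on $\F^A\times\F^B\times\F^C$ that can be written as
\[
  \sum_{i\le A/64}\ell_i(\mathbf{x})\,q_i(\mathbf{y},\mathbf{z})
 +\sum_{j\le B/64}\ell'_j(\mathbf{y})\,q'_j(\mathbf{x},\mathbf{z})
 +\sum_{k\le C/64}\ell''_k(\mathbf{z})\,q''_k(\mathbf{x},\mathbf{y}),
\]
with linear forms $\ell,\ell',\ell''$ and bilinear forms $q,q',q''$. These are slice rank
decompositions in the sense of Tao~\cite{Tao16}. Equivalently, the form vanishes on a
product of three subspaces, each having $63/64$ of the full dimension. This parametrization
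has at most $3ABC/64+(A^2+B^2+C^2)/64<ABC$ parameters, so $\cZ(A,B,C)$ has equations.

Our main theorem says that every equation for small circuits contains one of them.

\begin{theorem}[Equations for circuits give equations for slice rank]\label{thm:main}
There is an absolute constant $b$ for which the following holds. Let $\F$ be an infinite
field, let $n,d,\kappa\ge2$ be integers, and let $N=\binom{n+d}{n}$. Let $P$ be an equation
for the $n$-variate polynomials of degree at most $d$ and circuit size at most
$(nd\kappa)^b$.

Then there are a format $(A,B,C)$, of slack at least $\kappa$ and with
$ABC\le(nd\kappa)^{bd^2}$, and an affine map $\Lambda:\F^{ABC}\to\F^N$, such that
$P\circ\Lambda$ is an equation for $\cZ(A,B,C)$.
\end{theorem}

An affine substitution does not increase the degree, the number of non-scalar
multiplications, the product-depth or the determinantal complexity. So the theorem can be
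applied separately to each of these measures. For circuit size it gives a barrier under the
following hypothesis.

\begin{hypothesis}[Equations for slice rank are hard]\label{hyp}
There is an $\epsilon>0$ such that, for all large $\kappa$ and all formats of slack at
least $\kappa$ with $ABC\le 2^{\kappa^\epsilon}$, every equation for $\cZ(A,B,C)$ has
circuit size at least $2^{\kappa^\epsilon}$.
\end{hypothesis}

\begin{corollary}[Conditional hardness of equations for $\VP$]\label{cor:barrier}
Assume Hypothesis~\ref{hyp} over $\F$. There are constants $c,\delta>0$ such that, for all
$n,d\ge2$ and $s\ge(nd)^c$, every equation for the $n$-variate polynomials of degree at most
$d$ and size at most $s$ has size at least $2^{s^\delta}$, and at least $N^{nd}$. In
particular, for every polynomially bounded $d=d(n)\ge 2$, the class $\VP$ has no efficient
equations in degree $d$.
\end{corollary}

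For constant degree, a superpolynomial assumption is enough.

\begin{corollary}\label{cor:poly}
Suppose that, for every constant $a$, equations for $\cZ(A,B,C)$ in formats of slack at least
$\kappa$ with $ABC\le\kappa^a$ require size $\kappa^{\omega(1)}$. Then, for every fixed $d$,
equations for the $n$-variate polynomials of degree at most $d$ and size at most $n^{3b}$
require size $n^{\omega(1)}$.
\end{corollary}

\begin{remark}
Hypothesis~\ref{hyp} is introduced here and is not a standard assumption. We do not know
how to deduce it from the hardness of the permanent, so the question of~\cite{KRST20} remains
open under their own hypothesis. Over $\C$, and under the generalized Riemann hypothesis, it
follows from a Boolean statement: small circuits cannot distinguish a tensor over a prime
field with a hidden zero block from a random tensor (Proposition~\ref{prop:boolean}).
Section~\ref{sec:discussion} discusses its plausibility.
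\end{remark}

\subsection{An overview of the proof}

Fix $P$, and suppose that no affine substitution makes it an equation for slice rank. We
will find a small circuit on which $P$ does not vanish.

The assumption gives a rewriting rule. Suppose that $P$ does not vanish on a family of
polynomials that depends affinely on an arbitrary tensor with three factors, or \emph{legs}.
Then $P$ still does not vanish if that tensor is replaced by a sum of three tensors, in each
of which one leg has been made smaller. Legs can be grouped before the rule is applied, so
the rule applies to tensors of every order.

Two things make it hard to reach circuits of polynomial size this way. The rule saves only a
constant factor, while it triples the number of terms. Moreover, when it is applied to a group
of legs, it leaves behind a new leg that is almost as large as the entire group.

\paragraph{Details of the proof.}
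We first iterate the rule until it saves a fixed power of the slack
(Section~\ref{sec:amplify}). We then push this saving down a binary tree on the legs
(Section~\ref{sec:descent}). The rule stops applying at a node only when the outgoing leg has
become about as small as the ratio between the dimensions of the two children. With suitably
balanced trees, this treats tensors with a large constant number of legs, each of dimension
$w$. Such a tensor can be replaced by an element of an ideal with only $O(w^{7/8})$ generators,
each of degree between $2$ and a constant $t$ (Section~\ref{sec:contraction}).

The important point is that there are \emph{fewer generators than variables}. So we may regard
the generators as new variables, which lowers the degree by one and hardly changes the number
of variables. Doing this $d$ times builds a circuit of polynomial size
(Section~\ref{sec:gates}).

This requires the statement about ideals for $d$ legs, with no loss depending exponentially on
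$d$. We prove it by induction (Section~\ref{sec:doubling}). Merging the legs in pairs halves
their number, and the inductive hypothesis produces a circuit whose gates are too numerous by a
polynomial factor. We select the gates of a suitable constant degree and apply the result for
constantly many legs to them. This restores the original bound, so no loss accumulates.

\paragraph{Related results.}
The closest result is Theorem~\ref{thm:krst}. Bl\"aser, Ikenmeyer, Lysikov, Pandey and
Schreyer~\cite{BILPS19} showed that slice rank is $\mathsf{NP}$-hard and, under a standard
assumption, that slice rank varieties cannot be \emph{cut out} by efficient equations.
Hypothesis~\ref{hyp} is a different statement, since it concerns every single equation.
Chatterjee and Tengse~\cite{CT23} showed that a barrier for $\VP$ implies lower bounds that
were not known, and studied hitting set generators with cryptographic parameters. Brand, Kaski
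and Wang~\cite{BKW26} use partition ranks to bound circuit size from below, whereas we go from
slice rank decompositions to circuits. Superpolynomial lower bounds for the permanent have
recently been announced~\cite{Ope26,Cla26}. We do not use them.

Recursively replacing a random object by a structured one is the idea behind~\cite{GGM86}. It
also underlies the trapdoored matrices of Vaikuntanathan and Zamir~\cite{VZ25} and Braverman and
Newman~\cite{BN25}, which Raz~\cite{Raz26} relates to natural proofs for linear circuits. Those
constructions concern matrices, and the saving there is polynomial. Using a generator repeatedly
to improve its own parameters is in the spirit of the bootstrapping results for hitting
sets~\cite{AGS19,KST19}.

\section{Preliminaries}

\subsection{Notation}

\begin{itemize}\itemsep0pt
\item The field $\F$ is infinite, so a polynomial is zero exactly when it is zero as a function.
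Vector spaces are finite-dimensional and logarithms are in base two.
\item Circuits have fan-in two and may use arbitrary constants from $\F$. The size of a circuit
is its number of nodes.
\item For subsets $Y,Y'$ of a vector space, $Y+Y'=\{v+v':v\in Y,\ v'\in Y'\}$. Every set that
we use as a summand contains $0$, so adding further summands only enlarges a sum.
\item For a subspace $L$ of a commutative algebra, $L^e$ is the span of the products of $e$
elements of $L$. If $1\in L$, then $L^{e}\subseteq L^{e+1}$.
\item Throughout the paper, $t=512$.
\end{itemize}

\subsection{Some basic definitions}

\subsubsection*{Tensors and flattenings}

Let $V=\bigotimes_{i\in I}V_i$. We call the factors \emph{legs}, and write
$V_S=\bigotimes_{i\in S}V_i$. A leg \emph{has capacity} $x_i\ge0$ if $\dim V_i\le2^{x_i}$. A
capacity is thus a real upper bound that we assign to the leg. We write $x(S)=\sum_{i\in S}x_i$.

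For $T\in V$, let $\rk_S T$ be the least dimension of a subspace $U\subseteq V_S$ with
$T\in U\otimes V_{I\setminus S}$, and put
\[
  R_S(y)=\{T\in V:\rk_S T\le2^y\}.
\]
We write $R_i$ for $R_{\{i\}}$. The following facts are standard.

\begin{observation}\label{obs:rank}
\begin{enumerate}\itemsep0pt
\item A sum of $k$ elements of $R_S(y)$ lies in $R_S(y+\log k)$.
\item If $S$ and $S'$ are disjoint, then $\rk_{S\cup S'}T\le\rk_ST\cdot\rk_{S'}T$.
\item Applying a linear map to one leg does not increase any $\rk_S$.
\item Let $y\ge0$ and $W=\F^{\lfloor2^y\rfloor}$. Then $R_S(y)$ is the image of the bilinear map
\[
  \beta:(V_S\otimes W)\times(W^*\otimes V_{I\setminus S})\to V
\]
that contracts $W$ with $W^*$. The tensor $\beta(T_1,T_2)$ is obtained from $T_1$ by a linear map
on the leg $W$, and also from $T_2$ by a linear map on the leg $W^*$.
\end{enumerate}
\end{observation}

A \emph{tree on} a set $S$ of legs is a rooted binary tree with leaf set $S$, in which every
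internal node has two children. We identify a node with the set of leaves below it. The tree has
\emph{imbalance at most $\Delta$} if $|x(S_1)-x(S_2)|\le\Delta$ for all siblings $S_1,S_2$.

\subsubsection*{Closure with respect to one polynomial}

Fix a polynomial $P$ on $\F^N$.

\begin{definition}[Pullbacks and closure]
A \emph{pullback} on a vector space $E$ is a polynomial $P\circ\Lambda$, where
$\Lambda:E\to\F^N$ is affine. For $Y\subseteq E$, the \emph{closure} $\cl(Y)$ is the set of common
zeros of all pullbacks on $E$ that vanish on $Y$.
\end{definition}

Thus $\cl(Y)=E$ if and only if every nonzero pullback on $E$ is nonzero somewhere on $Y$.

\begin{observation}\label{obs:closure}
The operator $\cl$ is monotone, and $Y\subseteq\cl(Y)=\cl(\cl(Y))$. If $\varphi$ is affine, then
$\varphi(\cl Y)\subseteq\cl(\varphi Y)$. If $\beta$ is affine in each of its two arguments, for
example if it is addition or is bilinear, then
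$\beta(\cl Y,\cl Y')\subseteq\cl(\beta(Y,Y'))$.
\end{observation}

\begin{proof}
The first sentence is immediate. The second holds because a pullback composed with an affine map is
a pullback. For the third, apply the second to one argument at a time, and use
$\cl\circ\cl=\cl$.
\end{proof}

We will use three consequences without further comment.
\begin{itemize}\itemsep0pt
\item If $Y\subseteq\cl(Y'')$, then $\cl(Y+Y')\subseteq\cl(Y''+Y')$. So summands can be rewritten
one at a time.
\item Let $W$ have capacity $y$ and be as in Observation~\ref{obs:rank}. If
$V_S\otimes W=\cl\big(\sum_jR_{S_j}(y_j)\big)$ with all $S_j\subseteq S$, then
$R_S(y)\subseteq\cl\big(\sum_jR_{S_j}(y_j)\big)$ in $V$.
\item The set $R_i(y)$ is a union of images, under linear maps on leg $i$, of the space in which
leg $i$ is replaced by a leg of capacity $y$. Suppose that this smaller space is the closure of a
sum of sets defined by upper bounds on flattening ranks. Then $R_i(y)$ lies in the closure of the
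corresponding sum in $V$.
\end{itemize}

\section{Proof of the main theorem}

In Sections~\ref{sec:amplify} to~\ref{sec:doubling} we fix $P$ and two parameters $\lambda\ge100$
and $M$, and we assume that
\begin{equation}\label{eq:standing}
  \cl\big(\cZ(A,B,C)\big)=\F^{A}\otimes\F^B\otimes\F^C
  \quad\text{for all formats of slack at least $2^\lambda$ with $ABC\le2^M$.}
\end{equation}
This says that no pullback is an equation for $\cZ(A,B,C)$ in any such format.

\subsection{From a constant factor to a power of the slack}\label{sec:amplify}

\begin{lemma}\label{lem:amplify}
Let $\sigma\ge2\lambda$. Let $V_1,V_2,V_3$ have capacities $x_1,x_2,x_3$, whose sum is at most $M-3$.
Suppose that the sum of any two of the capacities exceeds the third by at least $\sigma$. Then
\[
  V_1\otimes V_2\otimes V_3=\cl\Big(\sum_{i=1}^3R_i(x_i-\sigma/40)\Big).
\]
\end{lemma}

\begin{proof}
Put $a_i=\lceil x_i\rceil$. Since $V_i$ is a linear image of $\F^{2^{a_i}}$, we may assume that
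$V_i=\F^{2^{a_i}}$. This format has slack at least $2^{\sigma-1}$.

By~\eqref{eq:standing}, the space is the closure of a sum of three sets. Each consists of images,
under maps on the legs, of a tensor space in which one exponent $a_i$ has been lowered by $6$. Apply
\eqref{eq:standing} to these smaller spaces, and continue for $j=\lfloor\sigma/12\rfloor$ rounds in
total. This is allowed, because each round lowers the logarithm of the slack by at most $6$, and
$\sigma-1-6(j-1)\ge\sigma/2\ge\lambda$.

We end with a sum of $3^j$ sets. In each of them the exponents have dropped by $6j$ in total, so the
set lies in $R_i(a_i-2j)$ for some $i$. Collecting the sets with the same $i$ gives
$R_i(a_i-(2-\log3)j)$. Finally, $2-\log3>0.41$, and $0.41(\sigma/12-1)-1\ge\sigma/40$ because
$\sigma\ge200$.
\end{proof}

\subsection{Pushing a saving down a tree}\label{sec:descent}

\begin{lemma}[Descent]\label{lem:descent}
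Let $S$ be a set of $m$ legs, and fix a tree on $S$ of imbalance at most $\Delta$. Suppose that
$\sigma\ge2\lambda\cdot40^m$ and $2x(S)\le M-3$. Let $V_\out$ be one more leg, of capacity
$y\le x(S)-\sigma$. Then $V_S\otimes V_\out$ is the closure of a sum of sets, each of one of the forms
\begin{enumerate}\itemsep0pt
\item[(i)] $R_i(x_i-\sigma/40^m)$, for a leg $i\in S$;
\item[(ii)] $R_{S'}(\Delta+\sigma)$, for an internal node $S'$ of the tree.
\end{enumerate}
The number of summands is bounded by a function of $m$ and $x(S)/\sigma$.
\end{lemma}

\begin{proof}
We use induction on $m$. If $S=\{i\}$, every tensor has rank at most $2^y\le2^{x_i-\sigma}$, so the
whole space is a set of form (i).

Otherwise let $S_1,S_2$ be the children of the root. If $y\le\Delta+\sigma$, the whole space is
$R_S(\Delta+\sigma)$, which has form (ii). If $y>\Delta+\sigma$, then
\[
  x(S_1)+x(S_2)-y\ge\sigma\qquad\text{and}\qquad y-|x(S_1)-x(S_2)|\ge\sigma .
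\]
So Lemma~\ref{lem:amplify} applies to the three legs $V_{S_1},V_{S_2},V_\out$, and the space is the
closure of
\[
  R_{S_1}\big(x(S_1)-\sigma/40\big)+R_{S_2}\big(x(S_2)-\sigma/40\big)+R_{\out}(y-\sigma/40).
\]
To the first two summands we apply the inductive hypothesis, with $\sigma/40$ in place of $\sigma$.
Since $|S_1|,|S_2|\le m-1$, the resulting sets are contained in sets of forms (i) and (ii). For the
third summand we repeat the argument with $y-\sigma/40$ in place of $y$. After at most
$40x(S)/\sigma$ repetitions we reach $y\le\Delta+\sigma$. The bound on the number of summands follows
from the same recursion.
\end{proof}

\subsection{Tensors with a constant number of legs}\label{sec:contraction}

A tensor in $V_S\otimes V_\out$ is a \emph{tree tensor of width $y$} if there is a tree on $S$ such
that $\rk_{S'}\le2^y$ for all its nodes $S'$.

\begin{lemma}\label{lem:trees}
For every $q$ there is a constant $c(q)$ with the following property. Let
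$c(q)\lambda\le H\le M/c(q)$, let $|S|=q$, and let $V_\out$ and all legs in $S$ have capacity $H$. Then
$V_S\otimes V_\out$ is the closure of the set of sums of $c(q)$ tree tensors of width $7H$.
\end{lemma}

\begin{proof}
Put $\sigma=H/q$, $\eta=\sigma/40^q$, and $H_m=H+(q-m)\sigma\le2H$ for $1\le m\le q$. We prove the
conclusion, with a number of summands bounded in terms of $q$, for every set $S$ of $m\le q$ legs such
that these legs and $V_\out$ have capacities at most $H_m$. We use induction on $m$ and, for fixed $m$,
on $\lceil x(S)/\eta\rceil$. Both quantities are bounded in terms of $q$. The range of $H$ ensures the
numerical conditions of Lemma~\ref{lem:descent}.

If $x(S)\le7H$, then every tensor is a tree tensor of width $7H$, for any tree.

Otherwise remove one leg $i_0$, and let $S_0=S\setminus\{i_0\}$. Then $x(S_0)>5H$, while
$V_{i_0}\otimes V_\out$ has capacity $4H\le x(S_0)-\sigma$. Any set of at least two legs can be split
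into two nonempty parts whose capacities differ by at most $H_m$: put the first two legs in different
parts, and add each further leg to the lighter part. Hence there is a tree on $S_0$ of imbalance at most
$H_m$. Apply Lemma~\ref{lem:descent} to it, with $V_{i_0}\otimes V_\out$ as the extra leg.

In a summand of form (i), one leg has lost at least $\eta$ of its capacity, and the inner induction
applies.

A summand of form (ii) is $R_{S'}(H_{m-1})$, where $2\le|S'|\le m-1$. Its elements are the contractions
$\beta(T_1,T_2)$ along a leg $W$ of capacity $H_{m-1}$. The tensor $T_1$ has the legs $S'$ and the extra
leg $W$. The tensor $T_2$ has the legs $(S\setminus S')\cup\{W^*\}$ and the extra leg $V_\out$. Each has at
most $m-1$ legs besides its extra leg, so the outer induction applies to both spaces. By bilinearity and
Observation~\ref{obs:closure}, the summand lies in the closure of the sums of boundedly many tensors
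$\beta(T_1,T_2)$ in which $T_1$ and $T_2$ are tree tensors of width $7H$. Such a contraction is again a
tree tensor of width $7H$: substitute the tree of $T_1$ for the leaf $W^*$ in the tree of $T_2$, and use
Observation~\ref{obs:rank}.
\end{proof}

The ranks in Lemma~\ref{lem:trees} are larger than the dimension of a leg. We next make them smaller than
that. For this we need a tree whose imbalance is well below the capacity of one leg. Three equal legs admit
no such tree, so we pass to a set of legs whose cardinality is a power of two.

\begin{lemma}[Contraction]\label{lem:contraction}
For every $q\ge2t$ there is a constant $c'(q)$ with the following property. Let
$c'(q)\lambda\le h\le M/c'(q)$. Let $I$ be a set of $q$ legs of capacity $h$, and let $V_\out$ have capacity
$3h$. Then $V_I\otimes V_\out$ is the closure of a sum of at most $c'(q)$ sets
\[
  R_{S'}(7h/8)\qquad\text{with } S'\subseteq I \text{ and } 2\le|S'|\le t .
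\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:trees} with $H=3h$, it is enough to treat the set of tree tensors of width $21h$.

\emph{Choosing a set of legs.}
Take such a tensor and its tree. Start with $S=\emptyset$. While $|S|\le t$, choose a minimal node with at
least $t/4$ leaves outside $S$, and add its leaves to $S$. Such a node exists because $q\ge2t$. By
minimality it has fewer than $t/2$ leaves outside $S$. The process stops within five steps, with
$t<|S|\le3t/2$. The final set $S$ is a disjoint union of at most five nodes, so the tensor lies in
$R_S(105h)$.

There are at most $2^q$ possible sets $S$. It is therefore enough to prove the conclusion for a space
$V_S\otimes W$, where $t<|S|\le3t/2$ and $W$ has capacity $105h$. We do so for arbitrary capacities
$x_i\in[0,h]$ of the legs in $S$. Put $\sigma=h/4$ and $\eta=\sigma/40^t$. We use induction on
$\lceil x(S)/\eta\rceil$, which is bounded by an absolute constant.

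\emph{Two small legs.}
If $x_i+x_j\le7h/8$ for two distinct legs, the whole space is $R_{\{i,j\}}(7h/8)$, and we are done.

\emph{At most one small leg.}
Otherwise all legs, with at most one exception, have capacity more than $7h/16$. Let $S_0$ consist of $t$
legs of largest capacity. Since $|S|>t$, their capacities all lie in $(7h/16,h]$. There are at most $t/2$
other legs in $S$, and none of them has larger capacity than a leg in $S_0$. Hence
\[
  x(S_0)-x(S\setminus S_0)\ge\frac t2\cdot\frac{7h}{16}=112h .
\]
So the leg $V_{S\setminus S_0}\otimes W$ has capacity $x(S\setminus S_0)+105h\le x(S_0)-\sigma$.

Build a tree on $S_0$ as follows. Sort the legs by capacity, split them into those in odd and those in even
positions, and recurse. As $t$ is a power of two, every internal node has an even number of legs. If their
capacities are $z_1\ge\dots\ge z_{2k}$, then the capacities of the two children differ by
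\[
  (z_1-z_2)+\dots+(z_{2k-1}-z_{2k})\le z_1-z_{2k}\le9h/16 .
\]
Apply Lemma~\ref{lem:descent} to this tree. A summand of form (ii) is $R_{S'}(13h/16)\subseteq R_{S'}(7h/8)$,
with $2\le|S'|\le t$. In a summand of form (i), one leg has lost $\eta$ of its capacity, and the induction
applies.
\end{proof}

Let $c_1\ge2$ be an absolute constant that is at least $c'(q)$ for all $2t\le q\le8t^2$.

\subsection{Turning generators into gates}\label{sec:gates}

Let $\mathrm{Gen}(d,h)$ be the statement that, for every set $I$ of $d$ legs of capacity $h$,
\[
  V_I=\cl\Big(\sum_{S\subseteq I,\ 2\le|S|\le t}R_S(15h/16)\Big).
\]
It says that a nonzero pullback does not vanish on some ideal with few generators of bounded degree.

\begin{lemma}\label{lem:gates}
Suppose that $2d^{t+1}\le2^{h/16}$, and that $\mathrm{Gen}(e,h)$ holds for all $2t<e\le d$. Let $\cA$ be a
finite-dimensional commutative algebra, and let $L\subseteq\cA$ be a subspace with $1\in L$ and
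$\dim L\le2^{h-1}$. Let $Q$ be a pullback on $\cA$ that does not vanish identically on $L^d$.

Then there is a chain of subspaces $L=L_0\subseteq L_1\subseteq\dots\subseteq L_r$, with
$L_{j+1}\subseteq L_j^t$ for all $j<r$ and $\dim L_r\le2^h$, such that $Q$ does not vanish identically on
$L_r^{2t}$.
\end{lemma}

\begin{proof}
Put $r=\max(0,d-2t)$. We construct the chain so that $Q$ does not vanish on $L_j^{d-j}$, and
\[
  \dim L_j\le2^{h-1}+j\,d^t\,2^{15h/16}\le2^h .
\]
This holds for $j=0$. Suppose it holds for some $j<r$, and put $e=d-j>2t$.

The multiplication map $\mu:L_j^{\otimes e}\to L_j^e$ is linear and surjective, so $Q\circ\mu$ is a nonzero
pullback. By $\mathrm{Gen}(e,h)$, it is nonzero at a tensor $T=\sum_ST_S$. Here $S$ ranges over at most $d^t$
sets with $2\le|S|\le t$, and $T_S\in U_S\otimes L_j^{\otimes(e-|S|)}$ for a subspace
$U_S\subseteq L_j^{\otimes|S|}$ of dimension at most $2^{15h/16}$.

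Let $L_{j+1}$ be spanned by $L_j$ and the images of all the $U_S$ under multiplication. It satisfies the
dimension bound, and $L_{j+1}\subseteq L_j^t$. Moreover,
$\mu(T_S)\in L_{j+1}^{e-|S|+1}\subseteq L_{j+1}^{e-1}$ for every $S$. So $Q$ does not vanish on
$L_{j+1}^{e-1}$.
\end{proof}

\subsection{Doubling the number of legs}\label{sec:doubling}

\begin{proposition}\label{prop:gen}
Let $D\ge2$ and $h_0$ satisfy
\begin{equation}\label{eq:params}
  h_0\ge c_1\lambda,\qquad 2^{h_0/16}\ge c_1D^{2t^2},\qquad M\ge c_1D^2h_0 .
\end{equation}
Then $\mathrm{Gen}(d,h)$ holds whenever $2t\le d\le D$, $h\ge h_0$ and $d^2h\le D^2h_0$.
\end{proposition}

\begin{proof}
We use induction on $d$, for all allowed $h$ at once. Note that $c_1\lambda\le h\le M/c_1$, so
Lemma~\ref{lem:contraction} is available for every $q$ with $2t\le q\le8t^2$. If $d\le8t^2$, apply it with
$q=d$ and $V_\out=\F$. This gives the claim, because $c_12^{7h/8}\le2^{15h/16}$.

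Now let $d>8t^2$, and put $d'=\lceil d/2\rceil\ge4t^2$. We have $3d'^2\le d^2$, so by induction
$\mathrm{Gen}(e,3h)$ holds for all $2t\le e\le d'$. Partition the $d$ legs into $d'$ groups of one or two legs,
and let $W_1,\dots,W_{d'}$ be the tensor products of the groups. For $J\subseteq[d']$, let $S(J)$ be the set of
original legs in the groups indexed by $J$. Call $J$ \emph{medium} if $2t\le|J|<2t^2$.

\emph{Step 1: generators of medium degree.} We show that
\begin{equation}\label{eq:medium}
  V_I=\cl\Big(\sum_{J\text{ medium}}R_{S(J)}(3h)\Big).
\end{equation}
Consider the commutative algebra $\cA=\bigotimes_{k\le d'}(\F\oplus W_k)$, in which the product of any two
elements of the same $W_k$ is zero. We have $\cA=\bigoplus_{J\subseteq[d']}\cA_J$ with
$\cA_J=\bigotimes_{k\in J}W_k$. The product $\cA_J\cA_{J'}$ is $\cA_{J\cup J'}$ if $J$ and $J'$ are disjoint, and
is zero otherwise. Let $\pi_J$ be the projection onto $\cA_J$. The top component $\cA_{[d']}$ is $V_I$.

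Let $Q$ be a nonzero pullback on $V_I$, and let $L=\F\oplus W_1\oplus\dots\oplus W_{d'}$. Then $L^{d'}=\cA$ and
$\dim L\le1+d'2^{2h}\le2^{3h-1}$. Apply Lemma~\ref{lem:gates}, with parameters $d'$ and $3h$, to
$Q\circ\pi_{[d']}$. We get a chain $L_0\subseteq\dots\subseteq L_r$ and an element $f\in L_r^{2t}$ with
$Q(\pi_{[d']}f)\ne0$.

Put $U_J=\pi_J(L_r)$, so that $\dim U_J\le2^{3h}$. Let $\cI$ be the ideal generated by the spaces $U_J$ with $J$
medium. We claim that $\pi_J(L_j)\subseteq\cI$ for all $j$ and all $|J|\ge2t$. For $j=0$ these projections are
zero. For medium $J$ the claim holds by definition. Let $|J|\ge2t^2$, and assume the claim for $j$. As
$L_{j+1}\subseteq L_j^t$, an element of $\pi_J(L_{j+1})$ is a sum of products
$\pi_{J_1}(g_1)\cdots\pi_{J_t}(g_t)$, where the $g_l$ lie in $L_j$ and the sets $J_l$ partition $J$. Some $J_l$
has at least $2t$ elements, so each product lies in $\cI$. This proves the claim.

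In the same way, $\pi_{[d']}f$ is a sum of products of $2t$ components of elements of $L_r$. Since $d'\ge4t^2$,
each product has a factor indexed by a set with at least $2t$ elements. Therefore
\[
  \pi_{[d']}f\in\cI\cap\cA_{[d']}=\sum_{J\text{ medium}}U_J\otimes\cA_{[d']\setminus J}.
\]
So $Q$ does not vanish on the sum in~\eqref{eq:medium}, which proves~\eqref{eq:medium}.

\emph{Step 2: restoring the bound.} For medium $J$ we have $2t\le|S(J)|\le4t^2$. By
Lemma~\ref{lem:contraction}, the set $R_{S(J)}(3h)$ lies in the closure of a sum of at most $c_1$ sets
$R_{S'}(7h/8)$ with $2\le|S'|\le t$. There are at most $D^{2t^2}$ medium sets. After collecting the summands with
the same $S'$, the rank across $S'$ is at most $c_1D^{2t^2}2^{7h/8}\le2^{15h/16}$. This is $\mathrm{Gen}(d,h)$.
\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\lambda=\max(100,\lceil\log\kappa\rceil)$ and $D=d$. Let $h_0=\lceil c_2\log(nd\kappa)\rceil$, and let
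$M=c_1d^2h_0$. For a large enough absolute constant $c_2$, the conditions~\eqref{eq:params} hold, and
$n+1\le2^{h_0-1}$. For a large enough absolute constant $b$, we have $2^M\le(nd\kappa)^{bd^2}$.

Suppose that the conclusion of the theorem fails. Then~\eqref{eq:standing} holds for $P$. By
Proposition~\ref{prop:gen}, $\mathrm{Gen}(e,h_0)$ holds for all $2t\le e\le d$.

Let $\cA$ be the quotient of $\F[X_1,\dots,X_n]$ by the ideal generated by the monomials of degree $d+1$. We
identify $\cA$ with the space $\F^N$ of coefficient vectors. Let $L$ be the span of $1,X_1,\dots,X_n$. Then
$L^d=\cA$, and $P$ itself is a nonzero pullback on $\cA$. Lemma~\ref{lem:gates} gives a chain
$L_0\subseteq\dots\subseteq L_r$, with $\dim L_r\le w:=2^{h_0}$, and an element $f\in L_r^{2t}$ with $P(f)\ne0$.

Extend $1,X_1,\dots,X_n$ to a basis of $L_r$ along the chain. Each new basis element is a linear combination of at
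most $w^t$ products of $t$ earlier basis elements. Similarly, $f$ is a linear combination of at most $w^{2t}$
products of $2t$ basis elements. Read in $\F[X_1,\dots,X_n]$, these expressions form a circuit of size $O(w^{2t})$
for a polynomial whose part of degree at most $d$ is $f$. Computing the homogeneous components up to degree $d$
gate by gate~\cite{Str73} gives a circuit of size $O(d^2w^{2t})$ for $f$. This is at most $(nd\kappa)^b$ if $b$ is a
large enough absolute constant. Hence $P(f)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:barrier} and~\ref{cor:poly}]
Computing the affine map in Theorem~\ref{thm:main} directly gives
\begin{equation}\label{eq:size}
  \size(P\circ\Lambda)\le\size(P)+5N\cdot ABC .
\end{equation}

For Corollary~\ref{cor:barrier}, we may assume that $\epsilon\le1$. Put $\kappa=\lfloor s^{1/(2b)}\rfloor$. If $c$
is large enough, then $\kappa$ exceeds any given constant, and $nd\le\kappa^{\epsilon/3}$. Then
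$(nd\kappa)^b\le s$, so Theorem~\ref{thm:main} applies. We have $\log N\le nd\le\kappa^{\epsilon/3}$ and
$\log(ABC)\le2b\kappa^{2\epsilon/3}\log\kappa$. Hence $5N\cdot ABC\le2^{\kappa^\epsilon-1}$. Hypothesis~\ref{hyp}
and~\eqref{eq:size} give $\size(P)\ge2^{\kappa^\epsilon-1}$. This is at least $2^{s^\delta}$ for
$\delta=\epsilon/(4b)$. It is also at least $2^{(nd)^3-1}\ge N^{nd}$.

For Corollary~\ref{cor:poly}, take $\kappa=n\ge d$. Then $(nd\kappa)^b\le n^{3b}$ and $ABC\le n^{3bd^2}$, and the
last term of~\eqref{eq:size} is $n^{O(1)}$ for fixed $d$.
\end{proof}

\paragraph{Concluding that $\VP$ has no efficient equations.}
Let $d=d(n)\ge2$ be polynomially bounded, and let $\{P_N\}$ be a family of nonzero polynomials of size $N^{O(1)}$.
Under Hypothesis~\ref{hyp}, for every large $n$, Corollary~\ref{cor:barrier} provides a polynomial $f_n$ of degree at
most $d$ and size at most $(nd)^c$ on which $P_N$ does not vanish. The family $\{f_n\}$ is in $\VP$. So $\{P_N\}$ fails
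to be an equation for $\VP$ at all but finitely many $n$.

\section{Discussion and Open Problems}\label{sec:discussion}

Theorem~\ref{thm:main} shows that an efficient equation for $\VP$ would have to solve a problem that mentions no
circuits: detecting a large hidden zero block in a trilinear form. An equation for the latter problem would also give
a Boolean distinguisher.

\begin{proposition}\label{prop:boolean}
Assume the generalized Riemann hypothesis. Suppose that $\cZ(A,B,C)$ has an equation over $\C$ of size at most $s$, where
$s\ge\log(ABC)$. Then there are a prime $p\le2^{O(s^2)}$ and a Boolean circuit of size $s^{O(1)}$ that accepts every
tensor of $\cZ(A,B,C)$ over $\F_p$ and at most half of all $A\times B\times C$ tensors over $\F_p$.
\end{proposition}

\begin{proof}
The \emph{weight} of an integer polynomial is the sum of the absolute values of its coefficients. We use the following
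theorem of B\"urgisser~\cite[Theorem~4.1]{Bur00}. Consider a system of integer polynomials in $k$ unknowns, of degree at
most $E\ge k$ and weight at most $\omega$, that has a common zero over $\C$. Under the generalized Riemann hypothesis,
it has a common zero modulo at least $\pi(x)/E^{O(k)}-\sqrt{x}\log(\omega x)$ primes $p\le x$.

Replace the constants of the circuit by at most $s$ unknowns $\alpha$. This gives an integer polynomial $Q(\alpha,T)$ of
degree at most $2^s$ and weight at most $2^{2^s}$. Over every field, $\cZ(A,B,C)$ is the image of the same integer
quadratic map $G$, whose coordinates have weight at most $2^s$. Let $g(\alpha)$ be the coefficient of a monomial in $T$
that is nonzero at the true constants.

Consider the system, in $\alpha$ and one more unknown $z$, which says that $z\,g(\alpha)=1$ and that all coefficients of
$Q(\alpha,G(u))$, as a polynomial in $u$, are zero. It is solvable over $\C$, has degree at most $2^s+1$, and satisfies
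$\log\omega\le2^{O(s)}$. For a suitable $x=2^{O(s^2)}$ it is therefore solvable modulo more than $2^{s+1}$ primes up to
$x$, and hence modulo a prime $p>2^{s+1}$. A solution gives a circuit over $\F_p$ for a nonzero polynomial of degree at most
$2^s$ that vanishes on $\cZ(A,B,C)$. By the Schwartz--Zippel lemma, it vanishes on at most half of all tensors. Evaluating
it and testing for zero takes $s^{O(1)}$ Boolean gates.
\end{proof}

The remaining comments on Hypothesis~\ref{hyp} are evidence only. Some slack is necessary: when $C=AB$, the determinant of a
flattening is an efficient equation. In the format $(B,B,B)$, any $B/64+1$ slices of a tensor in $\cZ$ have a nontrivial linear
combination of rank at most $B/32$. Finding it is a MinRank problem in which both the number of matrices and the rank are linear
in $B$, and the methods we know, such as those descending from Kipnis and Shamir~\cite{KS99}, take exponential time on it. On the
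other hand, the tensors in $\cZ$ are unstable in the sense of invariant theory, and numerical scaling algorithms can detect such
instability for rational tensors~\cite{BGOWW18}. These algorithms use complex conjugation and positivity. We do not know how to
obtain an equation from them, or how to run them over a finite field.

\subsection*{Open Problems}

\begin{itemize}
\item Does Hypothesis~\ref{hyp} follow from the hardness of the permanent, or from a standard cryptographic assumption? By
Theorem~\ref{thm:main}, this question about tensors of order three is all that is needed for a barrier for $\VP$ under either
assumption. Conversely, refuting the hypothesis is a necessary step towards efficient equations for $\VP$.

\item The hypothesis covers all formats of large slack, and Lemma~\ref{lem:descent} uses unbalanced ones. Is it enough to assume it
for $A=B=C$?

\item Our circuits have polynomial size, and so have formulas and branching programs of quasi-polynomial size. Does the same
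hypothesis rule out efficient equations for formulas, or branching programs, of polynomial size?
\end{itemize}

\begin{thebibliography}{CKRST20}\small

\bibitem[AD08]{AD08}
S.~Aaronson and A.~Drucker. Arithmetic natural proofs theory is sought. Shtetl-Optimized (blog), 2008.

\bibitem[AGS19]{AGS19}
M.~Agrawal, S.~Ghosh and N.~Saxena. Bootstrapping variables in algebraic circuits. \emph{PNAS}, 116(17), 2019.

\bibitem[BGOWW18]{BGOWW18}
P.~B\"urgisser, A.~Garg, R.~Oliveira, M.~Walter and A.~Wigderson. Alternating minimization, scaling algorithms, and the null-cone
problem from invariant theory. In \emph{ITCS}, 2018.

\bibitem[BILPS19]{BILPS19}
M.~Bl\"aser, C.~Ikenmeyer, V.~Lysikov, A.~Pandey and F.-O.~Schreyer. Variety membership testing, algebraic natural proofs, and
geometric complexity theory. arXiv:1911.02534, 2019.

\bibitem[BKW26]{BKW26}
C.~Brand, P.~Kaski and J.~Wang. Partition rank and algebraic circuit lower bounds. arXiv:2607.02241, 2026.

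\bibitem[BN25]{BN25}
M.~Braverman and S.~Newman. Practical secure delegated linear algebra with trapdoored matrices. Preprint, 2025.

\bibitem[B\"ur00]{Bur00}
P.~B\"urgisser. Cook's versus Valiant's hypothesis. \emph{Theoretical Computer Science}, 235(1):71--88, 2000.

\bibitem[CKRST20]{CKRST20}
P.~Chatterjee, M.~Kumar, C.~Ramya, R.~Saptharishi and A.~Tengse. On the existence of algebraically natural proofs.
arXiv:2004.14147, 2020.

\bibitem[Cla26]{Cla26}
Claude (Anthropic). $\VP\ne\VNP$ over every field. Preprint, 2026.

\bibitem[CT23]{CT23}
P.~Chatterjee and A.~Tengse. Lower bounds from succinct hitting sets. arXiv:2309.07612, 2023.

\bibitem[FSV18]{FSV18}
M.~A. Forbes, A.~Shpilka and B.~L. Volk. Succinct hitting sets and barriers to proving lower bounds for algebraic circuits.
\emph{Theory of Computing}, 14(18):1--45, 2018.

\bibitem[GGM86]{GGM86}
O.~Goldreich, S.~Goldwasser and S.~Micali. How to construct random functions. \emph{J.~ACM}, 33(4):792--807, 1986.

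\bibitem[GKSS17]{GKSS17}
J.~A. Grochow, M.~Kumar, M.~Saks and S.~Saraf. Towards an algebraic natural proofs barrier via polynomial identity testing.
arXiv:1701.01717, 2017.

\bibitem[KI04]{KI04}
V.~Kabanets and R.~Impagliazzo. Derandomizing polynomial identity tests means proving circuit lower bounds.
\emph{Computational Complexity}, 13(1--2):1--46, 2004.

\bibitem[KRST20]{KRST20}
M.~Kumar, C.~Ramya, R.~Saptharishi and A.~Tengse. If $\VNP$ is hard, then so are equations for it. arXiv:2012.07056, 2020.

\bibitem[KS99]{KS99}
A.~Kipnis and A.~Shamir. Cryptanalysis of the HFE public key cryptosystem by relinearization. In \emph{CRYPTO}, 1999.

\bibitem[KST19]{KST19}
M.~Kumar, R.~Saptharishi and A.~Tengse. Near-optimal bootstrapping of hitting sets for algebraic circuits. In \emph{SODA}, 2019.

\bibitem[Ope26]{Ope26}
OpenAI. Circuit lower bounds for Hamiltonian cycle and the permanent. Preprint, November 2026.

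\bibitem[Raz26]{Raz26}
R.~Raz. A note on natural-proofs for super-linear lower bounds for linear functions. ECCC TR26-008, 2026.

\bibitem[RR97]{RR97}
A.~A. Razborov and S.~Rudich. Natural proofs. \emph{J.~Comput. Syst. Sci.}, 55(1):24--35, 1997.

\bibitem[Str73]{Str73}
V.~Strassen. Vermeidung von Divisionen. \emph{J.~Reine Angew. Math.}, 264:184--202, 1973.

\bibitem[Tao16]{Tao16}
T.~Tao. A symmetric formulation of the Croot--Lev--Pach--Ellenberg--Gijswijt capset bound. What's new (blog), 2016.

\bibitem[VZ25]{VZ25}
V.~Vaikuntanathan and O.~Zamir. Improving algorithmic efficiency using cryptography. Preprint, 2025.

\end{thebibliography}

\end{document}
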